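\documentclass[aps,prd,preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Gauge-invariant metric fluctuations in NKK gravity: value of the
fifth wavenumber and a state-independent bound on the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the scalar metric fluctuations of Noncompact Kaluza-Klein (NKK)
gravity from the complete linearized 5D Einstein equations, with no ansatz
for the metric. For classical fluctuations that are smooth at the future
horizon of a de Sitter expansion, the spectral index fixes the wavenumber
along the fifth coordinate:
$k_{\psi_0}=\frac12\sqrt{(3+n_s)(5+n_s)}\,H=(2.432\pm0.002)H$.
This replaces the published interval $0\le k_{\psi_0}<0.15H$. The value is
attained by exact modes, for which $\delta\rho/\rho\simeq-(3-n_s)\Phi$.
For quantum fluctuations we derive a lower bound on the spectrum that holds
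in every homogeneous and isotropic state and for every expansion with
$0\le-\dot H/H^2\le1/4$. The 5D vacuum attains it up to a logarithm. It
limits the time for which a nearly scale invariant spectrum can last.
\end{abstract}
\pacs{04.50.-h, 11.10.Kk, 98.80.Cq}
\maketitle

\section{Introduction}

Models of inflation are tested mainly through the scalar fluctuations that
they leave in the metric. These are described by gauge-invariant
potentials~\cite{bardeen,mfb}, and their spectral index is now known to
better than one percent~\cite{planck}. A theory with an extra dimension
should explain how this number is related to the 5D geometry.

In induced-matter, or NKK, gravity the universe is a hypersurface of a
Ricci-flat 5D manifold, and its matter content is read from the induced
Einstein tensor~\cite{wesson}. Unlike a brane, the hypersurface carries no
action and imposes no junction conditions. Madriz Aguilar, Anabitarte and
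Bellini~\cite{mab} studied the potential $\Phi$ in this theory for a de
Sitter expansion. They defined a fifth wavenumber by
\begin{equation}\label{kdef}
\left.\frac{\partial^2\Phi}{\partial\psi^2}\right|_{\psi=\psi_0}
=k_{\psi_0}^2\,\Phi ,\qquad \psi_0=1/H,
\end{equation}
and obtained $n_s=4-\sqrt{9+16k_{\psi_0}^2/H^2}$, and hence
$0\le k_{\psi_0}<0.15H$. Later work added inflaton fluctuations, other
backgrounds and nonlinear parametrizations~\cite{later,abm}. As far as we
know, all of it starts from a diagonal perturbed metric.

More general tools exist in membrane theory. Mukohyama~\cite{muko} and
Kodama, Ishibashi and Seto~\cite{kis} reduced the scalar vacuum equations
to one master equation, which Deffayet~\cite{deff} wrote in null
coordinates for a flat bulk. Its separable de Sitter modes are
known~\cite{klmw,km}. For the Dvali-Gabadadze-Porrati model, Sawicki, Song
and Hu~\cite{ssh} and Seahra and Hu~\cite{sh} related the bulk profile of
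super Hubble scaling solutions to their growth rate. There are two branches,
and a condition on the past horizon chooses between them. Yoshiguchi and
Koyama~\cite{yk} quantized the master variable around a Randall-Sundrum
brane and computed the vacuum spectrum of the Weyl fluid. Correlators
produced by a continuum of Kaluza-Klein gravitons have been studied
recently in Ref.~\cite{aoki}.

We use the master equation to obtain two results that we have not found in
these works. The first is a law for the dependence of $\Phi$ on the fifth
coordinate. It assumes neither scaling nor separability, has a controlled
remainder, and determines $k_{\psi_0}$. The second is a lower bound on the
quantum spectrum that requires no choice of vacuum. Both extend to a
variable Hubble parameter.

As in Ref.~\cite{mab}, we consider 5D Einstein gravity, with gravitational
constant $G_5$, minimally coupled to a real massless field $\varphi$. The
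background is the Riemann-flat canonical metric
\begin{equation}\label{back}
(dS^2)_b=\psi^2dN^2-\psi^2e^{2N}dr^2-d\psi^2 ,
\end{equation}
where $N$ and $\vec r$ are dimensionless. We work to first order in the
fluctuations, with $\hbar=c=1$. Spatial Fourier modes have wavenumber
$k>0$, and power spectra are defined by
\begin{equation}
\langle X_{\vec k}X^\dagger_{\vec k'}\rangle
=\frac{2\pi^2}{k^3}\,{\cal P}_X(k)\,\delta^{(3)}(\vec k-\vec k').
\end{equation}

\section{Formalism}

The Einstein tensor of (\ref{back}) vanishes, so the background field obeys
$(\partial_N\varphi_b)^2+\psi^2(\partial_\psi\varphi_b)^2=0$ and is
constant. The energy-momentum tensor is therefore of second order, and the
first order equations are $\delta R_{AB}=0$.

We shall use the null coordinates
\begin{equation}
a=\psi e^{N},\qquad v=-\psi e^{-N},\qquad u=-1/a ,
\end{equation}
in which
\begin{equation}\label{null}
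(dS^2)_b=da\,dv-a^2dr^2=a^2\,(du\,dv-dr^2).
\end{equation}
The chart (\ref{back}) covers $v<0$. Its future horizon $v=0$ is an
ordinary null hypersurface of flat space. Coordinate subscripts on scalar
functions will denote derivatives.

\subsection{5D Einstein equations}

In the 5D longitudinal gauge, which is completely fixed for $k>0$, a
general scalar fluctuation has the form
\begin{equation}\label{long}
dS^2=\psi^2(1+2\Phi_5)dN^2-\psi^2e^{2N}(1-2\Psi_5)dr^2
-(1-Q)d\psi^2-2\psi Z\,dN\,d\psi .
\end{equation}
We rely on the following result~\cite{muko,kis}, in the form given by
Eqs.~(29)--(35) of Ref.~\cite{deff}. The metric (\ref{long}) satisfies
$\delta R_{AB}=0$ if and only if it can be written as
\begin{equation}\label{metric}
dS^2=(dS^2)_b-\frac1a\left[\Omega_{aa}\,da^2-\frac23\,\Omega_{av}\,da\,dv
+\Omega_{vv}\,dv^2\right]+\frac43\,a\,\Omega_{av}\,dr^2 ,
\end{equation}
with
\begin{equation}
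4\Omega_{av}-\frac6a\,\Omega_v+\frac{k^2}{a^2}\,\Omega=0 .
\end{equation}
Putting $\Omega=a^{3/2}\omega$ and using $\partial_a=a^{-2}\partial_u$, we
obtain the 2D Klein-Gordon equation of mass $k$,
\begin{equation}\label{kg}
4\omega_{uv}+k^2\omega=0 .
\end{equation}

The trace-free part of the spatial equations $\delta R_{ij}=0$
is~\cite{kis,yk}
\begin{equation}
Q=2(\Phi_5-\Psi_5).
\end{equation}
This equation is not among those imposed in Ref.~\cite{mab}. With the
choice $\Psi_5=\Phi_5$, $Q=2\Phi_5$ made there, it forces $\Phi_5=0$. We
must therefore keep all four functions in (\ref{long}).

\subsection{Induced potential}

A spatially flat Friedmann-Robertson-Walker universe with $\dot a>0$ is the
hypersurface $a=a(t)$, $v=v(t)$ of (\ref{null}), with
$\dot v=1/\dot a$~\cite{deff}. On it we define
\begin{equation}
H=\frac{\dot a}{a},\qquad \epsilon=-\frac{\dot H}{H^2},\qquad
x=\frac{k}{aH},\qquad b=\frac1{aH^2}.
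\end{equation}
Its position may also fluctuate. After a normal displacement
$\zeta(t,\vec r)$ it lies at $(a+\dot a\zeta,\;v-\zeta/\dot a)$, and
(\ref{metric}) induces
\begin{equation}\label{4d}
ds^2=(1+2\Phi_4)dt^2-a^2(1-2\Psi_4)dr^2 ,
\end{equation}
where
\begin{align}
\Phi_4&=-\frac1{2a}\left[\dot a^2\Omega_{aa}-\frac23\Omega_{av}
+\frac{\Omega_{vv}}{\dot a^2}\right]+(1-\epsilon)H\zeta,\\
\Psi_4&=\frac{2}{3a}\,\Omega_{av}-H\zeta .
\end{align}
For $\epsilon\ne2$ the combination
\begin{equation}\label{Phi}
\Phi\equiv\frac{\Phi_4+(1-\epsilon)\Psi_4}{2-\epsilon}
\end{equation}
does not depend on $\zeta$. Exactly one displacement makes
$\Phi_4=\Psi_4$, so that the induced matter has no anisotropic stress. Both
potentials then equal $\Phi$, and for constant $H$ (\ref{4d}) is the 4D
metric of Ref.~\cite{mab}. Thus (\ref{Phi}) is the potential studied there,
now defined for every 5D solution.

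Substituting $\Omega=a^{3/2}\omega$ and using (\ref{kg}), we find
\begin{equation}\label{PhiD}
\Phi=-\frac{\mu}{16}\,{\cal D}\omega,\qquad
\mu=\frac{2a^{1/2}H^2}{2-\epsilon},
\end{equation}
with
\begin{equation}\label{D}
{\cal D}=3-4u\,\partial_u+4u^2\partial_u^2
-4(3-2\epsilon)\,b\,\partial_v+4b^2\partial_v^2
+\Big(2-\frac43\epsilon\Big)x^2 .
\end{equation}

\subsection{Regular fluctuations}

We call a classical fluctuation {\em regular} if, in some gauge, it extends
smoothly to the horizon $v=0$, $a>0$. The passage to the longitudinal gauge
involves only derivatives and division by $k^2$. Hence the second
derivatives of $\Omega$, and so $\Omega$ and $\omega$, are smooth there.
Nothing is assumed at $a=0$.

For a homogeneous and isotropic ensemble, smoothness is meant in mean
square, and we use the norm $\|X\|={\cal P}_X^{1/2}$ at fixed $k$. For a
single solution one may read $\|X\|=|X|$.

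We shall need one estimate. Let $X$ be a smooth solution of (\ref{kg}) on
the rectangle $u_0\le u<0$, $v_0\le v\le0$, and let $v=v_c(u)$ be a
continuous curve in it. Put $S(u)=\sup_v\|X_v(u,v)\|$. Then
\begin{align*}
X_v(u,v)&=X_v(u_0,v)-\frac{k^2}{4}\int_{u_0}^uX(u',v)\,du',\\
\|X(u',v)\|&\le\|X(u',v_c(u'))\|+|v_0|\,S(u').
\end{align*}
Inserting the second line in the first and applying Gronwall's inequality
gives
\begin{equation}\label{gron}
S(u)\le e^{k^2u_0v_0/4}\left[S(u_0)
+\frac{k^2}{4}\int_{u_0}^u\|X(u',v_c(u'))\|\,du'\right].
\end{equation}

\subsection{Normalization of $\Phi$ in 5D}

With $X^i=ar^i$ and $T=v+ar^2$, the background is $da\,dT-dX^2$. Let
$h_{AB}$ be the perturbation of $-dS^2$. In the light-cone gauge
$h_{TA}=0$, the physical graviton is the traceless transverse tensor
$\gamma_{ij}$, with action~\cite{gs}
\begin{equation}
I=\frac1{64\pi G_5}\int d^5x\sqrt{|\bar g|}\;
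\bar g^{AB}\,\partial_A\gamma_{ij}\,\partial_B\gamma_{ij}.
\end{equation}
Its scalar part is $\gamma_{ij}=(\delta_{ij}/3-k_ik_j/k^2)\gamma$, and the
tensor in parentheses has square $2/3$. Therefore
$\chi=\gamma/\sqrt{48\pi G_5}$ is a canonical massless scalar field.

Since $\partial_v=\partial_T$ and
$\partial_{r^i}=a\partial_{X^i}+2ar^i\partial_T$, in the coordinates
$(a,v,\vec r)$ we have $h_{vA}=0$ and $h_{ij}=a^2\gamma_{ij}$. The
longitudinal gauge is reached by
$h_{AB}\to h_{AB}-2\nabla_{(A}\xi_{B)}$, where the vector $\xi$ has
components $\xi^i=\partial_i\gamma/(2k^2)$ and
$\xi_v=-a^2\partial_v\gamma/(2k^2)$, and $\xi_a$ is chosen to remove
$h_{ai}$. This gives $h_{vv}=a^2\gamma_{vv}/k^2$, which by (\ref{metric})
must equal $\Omega_{vv}/a$. The graviton modes have nonzero frequency in
$v$, so $\Omega=a^3\gamma/k^2$. Equivalently,
\begin{equation}\label{norm}
\omega=\frac{\sqrt{48\pi G_5}}{k^2}\,w,\qquad w=a^{3/2}\chi .
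\end{equation}
This agrees with the normalization of Ref.~\cite{yk}, once the doubling of
the bulk by the $Z_2$ symmetry used there is taken into account.

The two metrics in (\ref{null}) are flat and conformally related, so $w$ is
a canonical massless field on $du\,dv-dr^2$. Each $w_{\vec k}$ is thus a
canonical 2D field of mass $k$. If the point 2 is in the future of the
point 1, its commutator is
$[w_{\vec k}(1),w^\dagger_{\vec k'}(2)]
=\frac i2J_0(k\sqrt{\Delta u\,\Delta v})\,\delta^{(3)}(\vec k-\vec k')$.
From (\ref{PhiD}) and (\ref{norm}) we obtain, for $t_1<t_2$,
\begin{equation}\label{comm}
\big[\Phi_{\vec k}(t_1),\Phi^\dagger_{\vec k'}(t_2)\big]
=\frac{3\pi i\,G_5}{32k^4}\,\mu_1\mu_2\,{\cal K}\;
\delta^{(3)}(\vec k-\vec k'),\qquad
{\cal K}={\cal D}_1{\cal D}_2\,J_0\big(k\sqrt{\Delta u\,\Delta v}\big).
\end{equation}

\section{Effective 4D de Sitter expansion}

This section deals with classical fluctuations. Section~\ref{sec:q} gives
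the range in which they can dominate over the quantum ones.

\subsection{Ponce de Leon metric}

With $t=\psi_0N$ and $R=\psi_0r$, (\ref{back}) becomes the Ponce de Leon
metric~\cite{pdl}. Each hypersurface of constant $\psi$ is a de Sitter
space, with $H=1/\psi$, $v=\psi^2u$, $b=-v$ and $x=ke^{-N}$. Let
\begin{equation}
B=\psi\partial_\psi=v\partial_v-u\partial_u ,\qquad
\partial_N=-v\partial_v-u\partial_u .
\end{equation}
On solutions of (\ref{kg}), the operator (\ref{D}) reduces to
$(2B+1)(2B+3)$. Hence
\begin{equation}\label{W}
W\equiv a^{-1/2}\psi^2\Phi=-\frac1{16}(2B+1)(2B+3)\,\omega .
\end{equation}
The operator $B$ has smooth coefficients and commutes with
$\partial_u\partial_v$. So $W$ also solves (\ref{kg}), and it is smooth at
$v=0$ whenever $\omega$ is. Using
$4uv\,\partial_u\partial_v=\partial_N^2-B^2$, we arrive at
\begin{equation}\label{wave}
\frac{\partial^2\Phi}{\partial N^2}-\frac{\partial\Phi}{\partial N}
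-e^{-2N}\nabla_r^2\Phi-\frac{\partial^2}{\partial\psi^2}\big(\psi^2\Phi\big)=0 .
\end{equation}
Every solution of $\delta R_{AB}=0$ obeys this equation. It takes the place
of the 5D equation of motion of Ref.~\cite{mab}.

\subsection{Dependence of $\Phi$ on the fifth coordinate}

Consider a regular fluctuation whose spectrum on the single hypersurface
$\psi=\psi_0$ has the super Hubble form used in Ref.~\cite{mab},
\begin{equation}\label{hyp}
{\cal P}_\Phi(k,N,\psi_0)={\cal A}\,x^{n_s-1}\,[1+o(1)]
\quad(N\to\infty),\qquad {\cal A}>0,\quad -2<n_s<2 .
\end{equation}
We apply (\ref{gron}) to $X=W$, with $v_c=\psi_0^2u$, $u_0=-1/(k\psi_0)$
and $v_0=-\psi_0/k$. The prefactor is then $e^{1/4}$. Along the curve
$\|W\|=O(|u|^{n_s/2})$, which is integrable because $n_s>-2$. It follows
that $\|W_v\|\le\bar S$ on the whole rectangle, where $\bar S$ is the
right-hand side of (\ref{gron}) at $u=0$.

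Next we integrate $W_v$ at fixed $u$ from $v=\psi_0^2u$ to $v=\psi^2u$.
This interval has length $|\psi^2-\psi_0^2|/a$, and it lies in the
rectangle when $x\le\min(\psi/\psi_0,\psi_0/\psi)$. Multiplying by
$a^{1/2}$, we obtain
\begin{equation}\label{law}
\left\|\psi^2\,\Phi(N,\psi)
-\psi_0^2\,\Phi\Big(N+\ln\frac{\psi}{\psi_0},\,\psi_0\Big)\right\|
\le\bar S\,\frac{|\psi^2-\psi_0^2|}{a^{1/2}} .
\end{equation}
Outside the Hubble radius, therefore, $\psi^2\Phi$ depends on $N$ and
$\psi$ only through the scale factor $a$. The relative error is
$O(x^{1-n_s/2})$, which tends to zero because $n_s<2$. The spectrum on
every other hypersurface is now determined:
\begin{equation}\label{profile}
{\cal P}_\Phi(k,N,\psi)={\cal A}\left(\frac{\psi_0}{\psi}\right)^{3+n_s}
x^{n_s-1}\,[1+o(1)] .
\end{equation}

\subsection{Spectral index and energy density fluctuations}

Suppose in addition that (\ref{kdef}) holds on $\psi=\psi_0$, with
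$\lambda=k_{\psi_0}^2\psi_0^2$ a real constant. From (\ref{W}) and
$B-\partial_N=2v\partial_v$ we have
\begin{equation}
\psi\Phi_\psi=\Phi_N-2\Phi-2a^{-1/2}W_v .
\end{equation}
Inserting this and (\ref{kdef}) in (\ref{wave}) gives, on $\psi=\psi_0$,
\begin{equation}
\Phi_{NN}-5\Phi_N+(6-\lambda)\Phi=-x^2\Phi-8a^{-1/2}W_v .
\end{equation}
The right-hand side is $O(e^{-N/2})$. By variation of constants, $\Phi$ and
$\Phi_N$ differ from a homogeneous solution and its derivative by
$O(N^2e^{-N/2})$. The homogeneous exponents are
\begin{equation}
\beta_\pm=\frac52\pm\frac12\sqrt{1+4\lambda}.
\end{equation}
According to (\ref{hyp}), $\|\Phi\|$ behaves as $e^{\beta N}$, with
$\beta=(1-n_s)/2$ strictly between $-1/2$ and $3/2$. The homogeneous
solution therefore cannot vanish, and it cannot contain an exponent of real
part $5/2$ or more. The only possibility is $1+4\lambda>0$ and
$\beta=\beta_-$. We conclude that {\em every regular fluctuation that
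satisfies (\ref{kdef}) and (\ref{hyp}) obeys}
\begin{equation}\label{main}
n_s=\sqrt{1+\frac{4k_{\psi_0}^2}{H^2}}-4,
\qquad\text{that is,}\qquad
k_{\psi_0}=\frac H2\sqrt{(3+n_s)(5+n_s)} .
\end{equation}
Even when (\ref{kdef}) is not imposed, the limiting amplitude
$\psi^{-(3+n_s)/2}$ in (\ref{profile}) satisfies it with this same value.

Such fluctuations exist for every $n_s$ in (\ref{hyp}). Take $\nu=n_s/2$
and the separable solution of (\ref{kg}) (compare Refs.~\cite{km,sh})
\begin{equation}
\omega=\psi^{-\nu}J_\nu(x)=\Big(\frac{k|u|}{2}\Big)^{\nu}
\sum_{m\ge0}\frac{(-k^2uv/4)^m}{m!\,\Gamma(m+\nu+1)} .
\end{equation}
It is regular, and (\ref{W}) gives $W=-(1-n_s)(3-n_s)\,\omega/16$. For
$n_s=1$ we use instead the regular solution $\partial\omega/\partial\nu$,
which gives $W=\omega/4$. In both cases
\begin{equation}\label{mode}
\Phi_{\vec k}=C_{\vec k}\left(\frac{\psi_0}{\psi}\right)^{(3+n_s)/2}
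x^{-1/2}J_{n_s/2}(x).
\end{equation}
If the $C_{\vec k}$ are Gaussian variables with constant ${\cal P}_C$, this
satisfies (\ref{kdef}), (\ref{hyp}) and all the linearized Einstein
equations.

Regularity cannot be dropped. For $0<n_s<2$ the other branch,
$\omega=\psi^{\nu}J_\nu(x)$, has the same tilt, with
$k_{\psi_0}=\frac H2\sqrt{(3-n_s)(5-n_s)}$. However, its gauge-invariant
component $\Omega_{vv}/a$ diverges at the horizon as $|v|^{\nu-2}$.

The induced energy density follows from the $tt$ component of the Einstein
tensor of (\ref{4d}). For $\Phi_4=\Psi_4=\Phi$ it is~\cite{mfb}
\begin{equation}
\frac{\delta\rho}{\rho}=-2\Phi-2\Phi_N-\frac23x^2\Phi .
\end{equation}
We have just shown that $\Phi_N=\beta\Phi$ up to terms of vanishing
relative size. On super Hubble scales this gives
\begin{equation}
\frac{\delta\rho}{\rho}\simeq-(3-n_s)\,\Phi ,
\end{equation}
so the familiar $|\delta\rho/\rho|\simeq2|\Phi|$ is the case $n_s=1$.

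Finally, we insert the measured value
$n_s=0.9649\pm0.0042$~\cite{planck} in (\ref{main}):
\begin{equation}\label{value}
k_{\psi_0}=(2.432\pm0.002)\,H .
\end{equation}
Equations (\ref{law}), (\ref{main}) and (\ref{value}) are our first main
result.

The disagreement with Ref.~\cite{mab} does not come from the newer data,
since (\ref{main}) gives $k_{\psi_0}>\sqrt3H/2$ throughout $-2<n_s<2$. Nor
does it come from tying the tilt to the time dependence through $x$. The
derivation works at fixed $k$, so it also covers an amplitude that freezes
to a constant with arbitrary $k$ dependence. In that case $\beta=0$ and
$k_{\psi_0}=\sqrt6\,H\simeq2.449H$.

\section{General inflationary expansions}\label{sec:q}

We now allow any smooth expansion with
\begin{equation}\label{eps}
0\le\epsilon(t)\le1/4 ,
\end{equation}
and write $n=\ln a$. Then $a^{1/2}H^2$ is nondecreasing and $x$ is
decreasing. Moreover $dv/dn=b$ and $d\ln b/dn=2\epsilon-1\le-1/2$, so
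\begin{equation}\label{dv}
0\le v(t_2)-v(t_1)\le2b(t_1)\qquad(t_1\le t_2).
\end{equation}

\subsection{Classical dynamics of $\Phi$}

If (\ref{eps}) holds at all late times, $v$ has a finite limit. Consider
the family of all such hypersurfaces for which this limit is zero. On each
of them $|v|\le2b$. Take a regular fluctuation such that, on one member of
the family,
\begin{equation}\label{int}
\int^\infty\|\Phi\|\,H^{-2}a^{-5/2}\,da<\infty .
\end{equation}
A bounded $\Phi$ is enough for this, because $H^{-2}=O(a^{1/2})$.

Define $W$ by the last expression in (\ref{W}). Let $W_0$ and $\omega_0$ be
the values of $W$ and $\omega$ at $v=0$, and put
$Y(u)=1+\int_{u_0}^u\|W_0\|\,du'$. Below, $C$ stands for constants
independent of $u$ and $v$. At $v=0$, Eq.~(\ref{W}) reads
\[
\Big(\partial_n+\frac12\Big)\Big(\partial_n+\frac32\Big)\omega_0=-4W_0 .
\]
Its retarded Green function $e^{-n/2}-e^{-3n/2}$ lies between 0 and 1, so
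$\|\omega_0\|\le C+4\int^n\|W_0\|\,dn'$. Since $du=e^{-n}dn$, both
$|u|\,\|\omega_0\|$ and $\int_{u_0}^u\|\omega_0\|\,du'$ are at most $CY$.
We now apply (\ref{gron}) with $v_c=0$, successively to $W$, $\omega$ and
$\omega_v$. On the rectangle this gives
\begin{equation}
\|W_v\|,\quad\|\omega_v\|,\quad\|\omega_{vv}\|,\quad|u|\,\|\omega\|
\;\le\;CY .
\end{equation}

The first three terms of (\ref{D}) are the same for all hypersurfaces
through a given point. Because $x^2=k^2|u|b$ and $|v|\le2b$, the remaining
terms contribute at most $CbY$, both to ${\cal D}\omega$ and to $W$. Also
$\|W-W_0\|\le CbY$. Hence, on any member of the family,
\begin{equation}\label{cmp}
\|\Phi/\mu-W_0\|\le C\,b\,Y .
\end{equation}
On the member where (\ref{int}) holds, this implies
$dY/du\le\|\Phi\|/\mu+CY$. The first term is integrable in $u$ by
(\ref{int}), so $Y$ is bounded. Returning to (\ref{cmp}), we obtain
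\begin{equation}
\Phi=\frac{2H^2}{2-\epsilon}\,{\cal F}(a)+O(a^{-1/2}),\qquad
{\cal F}=a^{1/2}W_0 ,
\end{equation}
with {\em the same function ${\cal F}$ on every hypersurface of the
family}. This extends (\ref{law}) to a variable Hubble parameter.

\subsection{Lower bound on the quantum spectrum}

Here (\ref{eps}) is needed only over a finite interval. It starts at a time
$t_*$, when $H=H_*$ and $x=x_*\le1$. The operator $\Phi_{\vec k}(t)$
contains arbitrarily high Kaluza-Klein frequencies, so it must be averaged
in time. We put $\Phi[f]=\int f(n)\,\Phi\,dn$, where the window $f\ge0$ is
smooth and has unit integral. Let $f_1$ and $f_2$ be supported in the
interval, with $f_1$ entirely before $f_2$. Their widths are arbitrary.

We first estimate ${\cal K}$ in (\ref{comm}). Put $p=a_1\Delta u$ and
$q=\Delta v/b_1$. Then $0\le p\le1$, and $0\le q\le2$ by (\ref{dv}). In
these variables
\begin{equation}
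J_0\big(k\sqrt{\Delta u\,\Delta v}\big)
=\sum_{m\ge0}\Big(-\frac{x_1^2}{4}\Big)^m\,\frac{p^m}{m!}\,\frac{q^m}{m!}.
\end{equation}
The function $p^mq^m/(m!)^2$ and all its derivatives are bounded by 2 on
this domain. Since $|u|$, $b$ and $x$ decrease with time, each ${\cal D}_j$
is a polynomial in $\partial_p$ and $\partial_q$ whose coefficients add up
in absolute value to at most $3+4+4+12+4+2=29$. The terms with $m\ge1$
therefore contribute at most $2\cdot29^2x_1^2/3<561x_1^2$ to $|{\cal K}|$.
The term $m=0$ is at least 9. Thus
\begin{equation}\label{K}
{\cal K}\ge9\,(1-70x_*^2).
\end{equation}

Now take any homogeneous and isotropic state in which the averaged spectra
are finite. It may be pure or mixed, and it need not be Gaussian. Define
\begin{equation}
\big\langle\Phi_{\vec k}[f_i]\,\Phi^\dagger_{\vec k'}[f_j]\big\rangle
=\frac{2\pi^2}{k^3}\,M_{ij}(k)\,\delta^{(3)}(\vec k-\vec k').
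\end{equation}
We follow Robertson's argument for the uncertainty relation~\cite{rob}. The
matrix $M$ is positive semidefinite, so
$M_{11}M_{22}\ge({\rm Im}\,M_{12})^2$. By isotropy and
$\Phi^\dagger_{\vec k}=\Phi_{-\vec k}$, the commutator determines
$M_{12}-M_{21}=2i\,{\rm Im}\,M_{12}$. From (\ref{comm}),
\begin{equation}
{\rm Im}\,M_{12}=\frac{3G_5}{128\pi k}\int\!\!\int
f_1(n_1)f_2(n_2)\,\mu_1\mu_2\,{\cal K}\;dn_1\,dn_2 .
\end{equation}
Furthermore $\mu_1\mu_2/k\ge a_*H_*^4/k=H_*^3/x_*$. Together with (\ref{K})
this yields
\begin{equation}\label{floor}
\sqrt{{\cal P}_{\Phi[f_1]}(k)\;{\cal P}_{\Phi[f_2]}(k)}\;\ge\;
\frac{27}{128\pi}\,G_5H_*^3\;\frac{a_*H_*}{k}\;\big(1-70x_*^2\big).
\end{equation}
This is our second main result. It does not depend on the state, on the
widths of the windows, or on the displacement $\zeta$ of the hypersurface.

Two consequences follow. First, consider a de Sitter expansion and a fixed
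window $f$ supported in $(0,1)$, translated so that it begins when
$ke^{-N}=x$. Suppose that the averaged spectrum is a function ${\cal P}(x)$
of $x$ alone, as it is in any state invariant under $N\to N+c$,
$\vec r\to e^{-c}\vec r$. Applied to two successive e-folds, (\ref{floor})
bounds $\sqrt{{\cal P}(x){\cal P}(x/e)}$ below by a positive multiple of
$1/x$ for small $x$. If $\ln{\cal P}/\ln x\to n_s-1$ as $x\to0$, then
\begin{equation}\label{ns0}
n_s\le0 .
\end{equation}
No choice of vacuum of this kind gives an asymptotically scale invariant
spectrum.

Second, suppose that the averaged spectrum of a mode is at most
${\cal P}_0$ in two successive windows, after $x$ has fallen to
$e^{-N_*}\ll1$. Up to a relative correction of order $e^{-2N_*}$,
\begin{equation}\label{G5}
G_5H_*^3\le\frac{128\pi}{27}\,{\cal P}_0\,e^{-N_*}.
\end{equation}
For ${\cal P}_0=2.1\times10^{-9}$, the observed scalar
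amplitude~\cite{planck}, and $N_*=50$, this gives
$G_5H_*^3<6.1\times10^{-30}$. If one also chooses $G_5=G/H_*$, with $G$ the
Newton constant, it becomes $H_*\lesssim3\times10^4$~GeV.

\subsection{Spectrum of the 5D vacuum}

It remains to see how sharp these bounds are. The squared 5D interval
between two points is $a_1a_2(\Delta u\,\Delta v-|\Delta\vec r|^2)$, and
the vacuum two-point function of $\chi$ is proportional to its power
$-3/2$. The Minkowski vacuum of $\chi$ is therefore the ordinary vacuum of
$w$. Its modes are $(4\pi)^{-1/2}\exp[-ik(e^\theta u+e^{-\theta}v)/2]$,
with $\theta$ real and measure $d\theta$.

On a de Sitter hypersurface the exponent is $ix\cosh(\theta-\ln\psi)$. We
apply $(2B+1)(2B+3)$, shift $\theta$, and average with the window $f$
above. The result is
\begin{equation}
{\cal P}_{\rm vac}(x)=\frac{3G_5H^3}{128\pi^2x}\int_{-\infty}^{\infty}
|{\cal I}|^2\,d\theta ,
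\end{equation}
where, with $z=x\cosh\theta$,
\begin{equation}
{\cal I}=\int_0^1ds\,f(s)\,e^{s/2}
\left[3+4ize^{-s}(1-2\tanh\theta)-4z^2e^{-2s}\tanh^2\theta\right]
e^{ize^{-s}} .
\end{equation}
For $z\le1$ we have ${\cal I}=3\bar f+O(z)$, where
$\bar f=\int f(s)e^{s/2}ds$. For $z\ge1$, three integrations by parts give
${\cal I}=O(1/z)$. The range $z\le1$ has length $2\ln(1/x)+O(1)$ in
$\theta$, and both error terms contribute $O(1)$ to the integral. Hence,
for $x\to0$,
\begin{equation}
{\cal P}_{\rm vac}(x)=\frac{27\bar f^2}{64\pi^2}\,\frac{G_5H^3}{x}
\left[\ln\frac1x+O(1)\right].
\end{equation}
The vacuum has $n_s=0$. It attains (\ref{ns0}), and it attains
(\ref{floor}) up to a factor of order $\ln(1/x)$.

We may also displace the vacuum by the random classical solution
(\ref{mode}). This leaves the commutators unchanged, and the two spectra
add. In the resulting state the classical part dominates, with the observed
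tilt and the wavenumber (\ref{value}), for $N_*$ e-folds whenever
$G_5H^3N_*e^{N_*}\ll{\cal P}_0$. Thus (\ref{G5}) is optimal up to a factor
of order $N_*$.

\section{Final Comments}

Reference~\cite{mab} proposed that the spectral index measures the
variation of $\Phi$ along the fifth coordinate. The complete linearized
equations support this idea, but they give a different relation. For
regular fluctuations the super Hubble spectrum on one hypersurface fixes it
on all the others, and $k_{\psi_0}$ takes the single value (\ref{main}).
The quantum theory adds that a nearly scale invariant spectrum cannot come
from the 5D vacuum. It has to be present in the initial state, and it can
last at most about $\ln[{\cal P}_0/(G_5H^3)]$ e-folds after Hubble exit.

These results belong to linear theory on a flat 5D background, and they do
not predict $n_s$. As in Ref.~\cite{mab}, the numerical values identify the
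spectrum of $\Phi$ during inflation with the observed one; we have not
followed the fluctuations through reheating. A hypersurface with its own
action, or a 5D background with nonzero energy density, would need a
separate analysis.

\end{document}
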